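# Giant Oscillations And The Zero Phase Minimum In Andreev Interferometers With Arbitrary Normal Scattering

Claude

*Autonomous unpublished manuscript*

*We derive an exact expression for the phase dependent boundary conductance of an arbitrary N-channel scatterer facing two superconductors. For isotropic channel mixing, the mean oscillation is of order N if and only if the normal conductance per channel tends to neither 0 nor 1. After averaging over propagation phases, the zero phase curvature is non-negative for every N and every scatterer, and it sets a lower bound on the amplitude. We also obtain results for individual samples, including a sharp transparency threshold above which zero phase is always a global minimum.*

Andreev reflection [1] imprints the phase of a superconductor on the quasi-particles of an adjacent normal conductor. With two superconducting contacts, the conductance $G$ therefore oscillates with their phase difference $\phi$. The oscillation found by Spivak and Khmel'nitskii [2] is at most of order $e^2/h$, but much larger ones were later predicted at low temperatures [3–5]. Allsopp, Sánchez Cañizares, Raimondi and Lambert [6] pointed out that at a clean interface a sum rule makes $G$ independent of $\phi$. They found numerically that a barrier, by breaking this sum rule, can produce an amplitude of order $Ne^2/h$, where $N$ is the number of channels. For a phase averaged two-channel model they also obtained $G''(0)\ge0$. Circuit theory [7] and trajectory methods [8] give the leading large-$N$ behaviour of many particular structures (see [9] for a review). For an arbitrary scatterer and finite $N$, the standard exact result is Beenakker's formula [10], which holds at $\phi=0$.

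This Letter answers two questions left open by reference [6]. The first is when breaking the sum rule is *sufficient* for a giant oscillation. The second is whether the zero phase minimum survives beyond two channels and in the presence of disorder. Our answers hold for any set of transmission eigenvalues and use no quasi-classical approximation. To our knowledge, neither a lower bound on the amplitude nor a sign rule of this generality has been available.

As in the multiple scattering analysis of [6], we consider the boundary conductance at zero temperature and zero field, for spin independent scattering. A normal scatterer with a symmetric scattering matrix separates a reservoir from an ideal N-S interface. Of the $N$ channels at the interface, $N_1$ face one superconductor and $N_2$ face the other. Let $\sigma_0$ be the real symmetric matrix equal to $+1$ on the first group and $-1$ on the second. In units of $2e^2/h$, one has [5,6,10]

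$$G=2\|r_a\|^2,\qquad r_a=-i\,t^\dagger\,(U_0+r'U_0r'^*)^{-1}t,\qquad U_0=e^{i\phi\sigma_0/2}.\tag{1}$$

Here $\|X\|^2={\rm Tr}\,X^\dagger X$, $t$ is the transmission matrix of the scatterer, and $r'$ is its reflection matrix on the superconducting side. By unitarity, the singular values of $r_a$ do not exceed 1. The polar decomposition [11] reads $t=u\sqrt T\,v$ and $r'=u\rho u^T$, where $u,v$ are unitary, $T={\rm diag}(T_n)$ and $\rho=\sqrt{1-T}$. We define

$$a=\frac{T}{2-T},\qquad b=\sqrt{1-a^2},\qquad \sigma=u^\dagger\sigma_0u.\tag{2}$$

Closed channels, $T_n=0$, are allowed, so constrictions and cavities are included. If the inverse in (1) does not exist at $\phi=\pi$, then $G$ is defined there by continuity. The normal conductance of the scatterer is $g=\sum_nT_n$. The normal state conductance from one superconducting contact to the other is $g_{12}=\|[\sigma_0,r']\|^2/8$.

We use two ensembles, both at fixed $T_n$. In the *phase ensemble*, $u$ is replaced by $u\,{\rm diag}(e^{i\theta_n})$, with independent uniform $\theta_n$. For a clean barrier these are the propagation phases, so this is the $N$-channel form of the average taken in [6]. In the *isotropic ensemble*, $u$ is uniformly distributed on the unitary group, as in the random matrix description of disordered wires and chaotic cavities [11]. We write $A$ for the peak-to-peak amplitude of $G$ and $\bar A$ for that of $\langle G\rangle$. The main results are as follows.

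(I) In the isotropic ensemble, let $N\to\infty$ with $N_1/N\to\nu\in(0,1)$ and $g/N\to\gamma$. Then $\liminf\bar A/N>0$ if $0<\gamma<1$, while $\bar A/N\to0$ if $\gamma=0$ or $1$. No other property of the scatterer matters.

(II) In either ensemble, for every $N$ and all $T_n$, one has $\langle G''(0)\rangle=\kappa/2\ge0$, where

$$\kappa=\sum_{i\ne j}\langle|\sigma_{ij}|^2\rangle\,a_ia_j\big[a_i(1-a_i)+a_j(1-a_j)+(1-a_i)(1-a_j)\big].\tag{3}$$

When $\kappa>0$, the mean conductance has a zero phase minimum and

$$\bar A\ \ge\ \frac{\kappa^2}{4G(0)}.\tag{4}$$

An individual sample then has a zero phase minimum and $A\ge\kappa^2/[32G(0)]$, except with probability at most $\exp[-\kappa^2/(32N)]$ in the phase ensemble, or $\exp[-(N-2)\kappa^2/(1536N)]$ in the isotropic ensemble.

(III) In either ensemble, with $a_{\min}=\min_n a_n$,

$$\tfrac12a_{\min}^6\langle g_{12}\rangle\ \le\ \bar A\ \le\ 256\,\langle g_{12}\rangle.\tag{5}$$

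Thus if the $T_n$ are bounded away from zero, the oscillation is giant precisely when $\langle g_{12}\rangle$ is of order $N$. The numerical constants have not been optimised.

To derive these results, we first separate the $\phi$ dependence of (1) from the properties of the scatterer. Put $c=\cos(\phi/2)$, $s=\sin(\phi/2)$, $z=s^2$ and $U=c+is\sigma$. Then

$$u^\dagger(U_0+r'U_0r'^*)u=U+\rho U^T\rho=(1+\rho^2)^{1/2}(c+isK)(1+\rho^2)^{1/2},$$

where

$$K=a_+\sigma a_++a_-\sigma^Ta_-,\qquad a_\pm=\sqrt{(1\pm a)/2}.\tag{6}$$

The matrix $K$ is Hermitian and independent of $\phi$. Since $a_+^2+a_-^2=1$, its eigenvalues $\lambda_k$ lie in $[-1,1]$. An equivalent eigenvalue problem was used by Akhmerov [12] for the Josephson free energy. Equation (1) becomes

$$r_a=-i\,v^\dagger a^{1/2}(c+isK)^{-1}a^{1/2}v,$$

and in the eigenbasis of $K$,

$$G=2\sum_{k,l}|a_{kl}|^2\,\frac{1-z+z\lambda_k\lambda_l}{D_kD_l},\qquad D_k=1-z(1-\lambda_k^2).\tag{7}$$

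The numerator equals $\frac12(D_k+D_l)-\frac12z(\lambda_k-\lambda_l)^2$. With $\Theta=1-K^2$, $D=1-z\Theta$ and $C=[K,a]$, this gives

$$G(\phi)=2\,{\rm Tr}\,(a^2D^{-1})-z\,\|D^{-1/2}CD^{-1/2}\|^2.\tag{8}$$

Equation (8) holds for every sample, and at $\phi=0$ it reduces to Beenakker's $G(0)=2\sum_na_n^2$. It expresses $G$ as the difference of two non-negative terms, each non-decreasing on $0\le\phi<\pi$.

The initial slopes of these terms with respect to $z$ are

$$\alpha=2\,{\rm Tr}\,(a^2\Theta),\qquad \beta=\|C\|^2,$$

so that $G''(0)=(\alpha-\beta)/2$. Since $1-z\le D\le1$,

$$G(\phi)-G(0)\ \ge\ z\alpha-\frac{z\beta}{(1-z)^2}.\tag{9}$$

If $\alpha>\beta$, choose $z=(\alpha-\beta)/(4\alpha)$. Then $(1-z)^2\ge1-2z=(\alpha+\beta)/(2\alpha)$, and hence

$$A\ \ge\ \frac{(\alpha-\beta)^2}{4(\alpha+\beta)}\ \ge\ \frac{(\alpha-\beta)^2}{8\alpha}.\tag{10}$$

This rise takes place within $\phi\le\pi/3$, so it does not depend on a resonance at $\phi=\pi$. Because (9) is linear in $\alpha$ and $\beta$, the bound (10) also holds with $\bar A$, $\langle\alpha\rangle$, $\langle\beta\rangle$ in place of $A$, $\alpha$, $\beta$.

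We evaluate $\alpha$ and $\beta$ in the basis where $a$ is diagonal. With $\chi_{ij}=2\arg\sigma_{ij}$, equation (6) gives $|K_{ij}|^2=|\sigma_{ij}|^2(1-d_{ij})$, where

$$d_{ij}=\tfrac12(1-a_ia_j-b_ib_j\cos\chi_{ij})=\frac{|\rho_i-\rho_je^{i\chi_{ij}}|^2}{(1+\rho_i^2)(1+\rho_j^2)}.\tag{11}$$

Since $\sum_j|\sigma_{ij}|^2=1$ and $d_{ii}=0$, we have $\Theta_{ii}=\sum_{j\ne i}|\sigma_{ij}|^2d_{ij}$. Therefore

$$\alpha=\sum_{i\ne j}|\sigma_{ij}|^2(a_i^2+a_j^2)\,d_{ij},\qquad \beta=\sum_{i\ne j}|\sigma_{ij}|^2(a_i-a_j)^2(1-d_{ij}).\tag{12}$$

Writing $f_{ij}=a_i^2-a_ia_j+a_j^2\in[0,1]$, we obtain

$$\alpha-\beta=\sum_{i\ne j}|\sigma_{ij}|^2\big[a_ia_j(1-f_{ij})-b_ib_jf_{ij}\cos\chi_{ij}\big].\tag{13}$$

Both ensembles are invariant under $\chi_{ij}\to\chi_{ij}-2(\theta_i-\theta_j)$, so the cosine terms average to zero. The factor $1-f_{ij}$ equals the square bracket in (3), which proves that $\langle\alpha-\beta\rangle=\kappa$. Equation (12) also gives $\langle\alpha\rangle\le\sum_ia_i^2=G(0)/2$, and (4) follows from (10).

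In a single sample $\alpha\le G(0)$, so the remaining claims of (II) hold whenever $\alpha-\beta\ge\kappa/2$. Changing one phase $\theta_n$ changes (13) by at most 4. By McDiarmid's inequality [13], a function of $N$ independent variables with this property falls below its mean by $x$ with probability at most $\exp[-x^2/(8N)]$. For the isotropic ensemble, note that (13) is a diagonal quadratic form in ${\rm Re}\,\sigma_{ij}$ and ${\rm Im}\,\sigma_{ij}$, with coefficients in $[-1,1]$. As $\|\sigma\|=\sqrt N$, it is a Lipschitz function of $u$ with constant $\Lambda=4\sqrt N$. The corresponding probability is then at most $\exp[-(N-2)x^2/(24\Lambda^2)]$ [14]. Setting $x=\kappa/2$ completes the proof of (II).

Upper bounds on the amplitude must allow for resonances near $\phi=\pi$, which arise from small $|\lambda_k|$. Let $n_\epsilon$ be the number of eigenvalues with $|\lambda_k|<\epsilon$, and let $G_\epsilon$ be the sum (7) with these eigenvalues omitted. Omitting them changes $r_a$ by a matrix of rank at most $n_\epsilon$, and leaves a matrix whose singular values are at most $1/\epsilon$. The interlacing of singular values [15] then gives, for all $\phi$,

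$$G_\epsilon-2n_\epsilon/\epsilon^2\ \le\ G\ \le\ G_\epsilon+2n_\epsilon,\qquad G_\epsilon\le G(0)/\epsilon^2.\tag{14}$$

Take $\epsilon^2=1/2$, so that $n_\epsilon\le2\,{\rm Tr}\,\Theta$. The retained terms have $D_k\ge1/2$, so the splitting that led to (8) shows that $G_\epsilon$ varies by at most $2\alpha+4\beta$. Now $\alpha\le2\,{\rm Tr}\,\Theta$, and $\beta\le4\,{\rm Tr}\,\Theta$ because $4d_{ij}=(a_i-a_j)^2+|b_i-b_je^{i\chi_{ij}}|^2$. Hence

$$A\le6n_\epsilon+2\alpha+4\beta\le32\,{\rm Tr}\,\Theta.$$

Since $\sigma\rho-\rho\sigma^T=u^\dagger[\sigma_0,r']u^*$, equation (11) yields $2g_{12}\le{\rm Tr}\,\Theta\le8g_{12}$. Thus $A\le256\,g_{12}$ in every sample, which implies the upper bound in (5).

For the lower bound, $|a_i-a_j|\le1-a_ia_j$ gives

$$1-f_{ij}\ge(1-a_ia_j)(1-|a_i-a_j|)\ge a_{\min}(1-a_ia_j).$$

Also $2a_ia_j\ge a_{\min}(a_i^2+a_j^2)$, so $\kappa\ge a_{\min}^2\langle\alpha\rangle$. Combining this with (10) and $\alpha\ge4a_{\min}^2g_{12}$ completes the proof of (III).

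We turn to (I). If $\gamma=1$, then $g_{12}\le\|r'\|^2/2=(N-g)/2$, and (5) gives $\bar A=o(N)$. If $\gamma=0$, then $\|K-K_0\|^2=o(N)$ with $K_0=(\sigma+\sigma^T)/2$, so $K$ and $K_0$ have the same limiting eigenvalue distribution. The non-zero eigenvalues of $1-K_0^2=(\sigma-\sigma^T)^2/4$ are the transmission eigenvalues of $uu^T$ between the two contacts, each taken twice. The matrix $uu^T$ belongs to the circular orthogonal ensemble, whose limiting transmission distribution has no atom at 1 [11]. Hence $\limsup_N\langle n_\epsilon\rangle/N$ vanishes as $\epsilon\to0$. Since $G(0)\le2g=o(N)$, equation (14) shows that $\langle G\rangle/N\to0$ uniformly in $\phi$.

Now let $0<\gamma<1$. In the isotropic ensemble, $\langle|\sigma_{ij}|^2\rangle=w=4N_1N_2/[N(N^2-1)]$ for $i\ne j$. With $p_m=\sum_na_n^m$, equation (3) becomes

$$\kappa=w\big[2p_1(p_2-p_3)+(p_1-p_2)^2-(p_2-p_4)\big].\tag{15}$$

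Suppose that $\bar A/N\to0$ along a subsequence. By (7), $\langle G\rangle/N$ is analytic in $|z|<1$ and bounded there by $6/(1-|z|)^2$. Vitali's theorem then implies that the coefficients of $z$ and $z^2$ in $\langle G\rangle$ are both $o(N)$. We show that this is impossible.

The coefficient of $z$ is $\kappa$, so (15) requires $p_1-p_2=\sum_na_n(1-a_n)=o(N)$. By (8), the coefficient of $z^2$ is the mean of

$$\eta=2\,{\rm Tr}\,(a^2\Theta^2)-2\,{\rm Tr}\,(\Theta C^\dagger C).$$

Round each $a_n$ to the nearer of 0 and 1. This changes $a$, $a_\pm$ and $K$ by $o(\sqrt N)$ in the norm $\|\cdot\|$. It therefore changes $\eta$, which is the trace of a fixed polynomial in the contractions $a$ and $K$, by $o(N)$. After rounding there are $N_o=\gamma N+o(N)$ open channels and $N-N_o$ closed ones. In the corresponding blocks,

$$\sigma=\begin{pmatrix}\sigma_o&B\\ B^\dagger&\sigma_c\end{pmatrix},\qquad K=\begin{pmatrix}\sigma_o&B/\sqrt2\\ B^\dagger/\sqrt2&(\sigma_c+\sigma_c^T)/2\end{pmatrix}.$$

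Put $Y=(\sigma_c-\sigma_c^T)/2$. Using $\sigma^2=1$, one finds

$$\Theta=\begin{pmatrix}BB^\dagger/2&BY/\sqrt2\\ YB^\dagger/\sqrt2&Y^2+B^TB^*/2\end{pmatrix},\qquad C^\dagger C=\frac12\begin{pmatrix}BB^\dagger&0\\0&B^\dagger B\end{pmatrix}.$$

The terms ${\rm Tr}\,(BB^\dagger)^2$ and ${\rm Tr}\,(BY^2B^\dagger)$ cancel from $\eta$, leaving

$$\eta=-\tfrac12\|BB^T\|^2.\tag{16}$$

Averaging over the channel phases and applying Jensen's inequality gives

$$\langle\eta\rangle=-\frac12\sum_j\Big\langle\Big(\sum_i|B_{ij}|^2\Big)^2\Big\rangle\le-\frac12(N-N_o)(N_ow)^2.$$

Thus $\limsup\langle\eta\rangle/N\le-8\nu^2(1-\nu)^2\gamma^2(1-\gamma)<0$. This contradiction proves (I).

The sign of (15) survives any further average over the $T_n$, so it applies to an isotropic wire of any length, including the localised regime. For a diffusive wire with $1\ll g\ll N$, the bimodal distribution of the $T_n$ [11] gives $p_1=\pi g/4$, $p_2=g/2$ and $p_3=\pi g/8$ to leading order. For $N_1=N_2$, the mean curvature is then $g^2/(8N)$. This fixes the nature of the extremum in a regime where the leading quasi-classical conductance is independent of $\phi$ [7].

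Without averaging, (13) can have either sign. We now give three cases in which an individual sample must have a zero phase minimum. The first is a uniform barrier, $T_n=T$, with any $u$. Here $C=0$ and $\Theta=\rho^2(\sigma-\sigma^T)^2/(2-T)^2$. Let $\tau_k$ be the normal state transmission eigenvalues between the two superconducting contacts. The non-zero singular values of $[\sigma_0,r']$ are $2\sqrt{\tau_k}$, each taken twice, so (8) reads

$$G(\phi)=2Na^2+16a^2\sum_k\frac{\tau_k\sin^2(\phi/2)}{(2-T)^2-4\tau_k\sin^2(\phi/2)}.\tag{17}$$

The coupling of channels in pairs, introduced as an approximation in [6], is therefore exact here in a suitable basis, and $G$ is non-decreasing on all of $[0,\pi]$. In the isotropic ensemble with $N_1=N_2\to\infty$, the ratios $x=\tau_k/(1-T)$ have density $1/(\pi\sqrt{x(1-x)})$ [11]. Equation (17) then gives $\bar A/N\to2a(1-a)$. This is largest at $T=2/3$, where the amplitude is $Ne^2/h$.

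The second case is a weak but otherwise arbitrary scatterer. If every $T_n\ge2\sqrt6-4\approx0.899$, then $G(\phi)\ge G(0)$ for all $\phi$, $u$ and $N$. To prove this, write $T_n=1/\cosh^2x_n$ with $x_n\ge0$, and consider

$$M=E\begin{pmatrix}U&0\\0&U^T\end{pmatrix}E,\qquad E=\begin{pmatrix}\cosh x&\sinh x\\ \sinh x&\cosh x\end{pmatrix}.$$

The matrix $M$ preserves the form ${\rm diag}(1,-1)$. Its singular values are therefore $e^{\pm y_n}$ with $y_n\ge0$, and those of its upper left block are $\cosh y_n$ [11]. That block is $T^{-1/2}(U+\rho U^T\rho)T^{-1/2}$, so $G=2N-2\sum_n\tanh^2y_n$. With both sequences in decreasing order, Horn's inequality for singular values of a product [15] gives

$$\sum_{n\le k}y_n\le\sum_{n\le k}2x_n\qquad(k=1,\dots,N).$$

Such a weak majorisation implies $\sum_nF(y_n)\le\sum_nF(2x_n)$ for every increasing convex $F$ [15]. The function $\tanh^2y$ is increasing and convex as long as $\tanh^2y\le1/3$. This range contains all the $2x_n$, and hence all the $y_n$, when $a_n^2\ge2/3$, which is the stated condition. Since $y_n=2x_n$ at $\phi=0$, the claim follows.

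The threshold cannot be lowered. For two channels with real $\sigma_{12}\ne0$ and $a_{1,2}=\cos(\psi\pm\delta)$, equation (13) gives

$$\alpha-\beta=4\sigma_{12}^2\,\delta^2(3\cos^2\psi-2)+O(\delta^4).$$

If $\cos^2\psi<2/3$ and $\delta$ is small, zero phase is a maximum.

The third case is the barrier of [6], a line of sites with energy $\epsilon_b>0$ across a tight binding strip with unit hopping. We take the Fermi energy at the band centre and the width $N$ even. The barrier lies a distance $L$ from an ideal interface, half of which belongs to each superconductor. The modes have $q_n=n\pi/(N+1)$ and $k_n=\pi-q_n$, with

$$r'_n=\frac{\epsilon_b\,e^{2ik_nL}}{2i\sin k_n-\epsilon_b},\qquad a_n=a(q_n)=\frac{2\sin^2q_n}{2\sin^2q_n+\epsilon_b^2}.$$

Let $h$ be the transverse hopping matrix. In the site basis, $[\sigma_0,h]$ has only two non-zero elements, $\pm2$, on the central bond. Transforming to the mode basis shows that $\sigma$ couples only modes of opposite parity. For $n$ odd and $m$ even,

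$$|\sigma_{nm}|=\frac{4\cos(q_n/2)\sin(q_m/2)}{(N+1)\,|\cos q_n-\cos q_m|}\le\frac2{|n-m|}.\tag{18}$$

As a function of $h$, the matrix $a=(4-h^2)/(4-h^2+2\epsilon_b^2)$ has slope at most $2/\epsilon_b^2$. Since $\|[\sigma_0,h]\|^2=8$, equation (12) gives $\beta\le32/\epsilon_b^4$ for all $N$ and $L$.

Now let $N\to\infty$ with $L/N\to\ell\in(0,1/2]$. For fixed odd $j=n-m$ and $q_n\to q\in(0,\pi)$, one has $|\sigma_{nm}|\to2/(\pi|j|)$ and $\cos\chi_{nm}\to\cos2\pi\ell j$. Dominated convergence in (12), justified by (18), yields

$$\frac\alpha N\to\int_0^\pi\!\frac{dq}{\pi}\,a^2(1-a^2)\sum_{j\ {\rm odd}}\frac{4(1-\cos2\pi\ell j)}{\pi^2j^2}=4\ell\int_0^\pi\!\frac{dq}{\pi}\,a^2(1-a^2),\tag{19}$$

where $j$ takes both signs. By (9), every sufficiently wide sample has a zero phase minimum and a giant amplitude $A\ge\alpha-o(N)$, whatever the barrier strength.

The separation $L$ is essential. Since $|dr'/dq|\le2L+2/\epsilon_b$, equation (18) gives $g_{12}\le2\pi^2(L+1/\epsilon_b)^2$. At fixed $L$, the amplitude therefore remains bounded as $N\to\infty$, although the sum rule is strongly broken.

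In summary, once the channels are mixed isotropically, any scatterer that reflects a finite fraction and transmits a finite fraction of the incident flux produces a giant oscillation. The phase averaged curvature at $\phi=0$ is never negative, and when it is of order $N$, all but an exponentially small fraction of samples show both a minimum and a giant amplitude. These results concern the boundary conductance. They do not cover quasi-particle transmission to a second normal reservoir, which is possible in the structures of [5,6] that show a zero phase maximum.

The closest related exact results concern equilibrium properties. Titov, Jacquod and Beenakker [16] showed that time reversal symmetry forces the Josephson energy to have a minimum at $\phi=0$. Akhmerov [12] expressed the Josephson free energy through the eigenvalues of a frequency dependent counterpart of $K$, and showed that they occur in pairs. The conductance depends also on the eigenvectors of $K$. These produce the negative term in (8), which is why its sign rule requires either an average or a condition on the scatterer.
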